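\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

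\begin{document}

\title[Termination of threefold flips in characteristic $p>5$]{Termination of flips for threefold generalized pairs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14B05, 14G17.}
\keywords{Termination of flips. Generalized pairs. Local class groups.}

\begin{abstract}
Over an algebraically closed field of characteristic $p>5$, we prove that every sequence of flips of an NQC lc generalized pair of dimension three is finite. Yang, Ye and Zhang proved this for pseudo-effective generalized pairs, by way of the ACC for lc thresholds and the existence of minimal models. Our proof needs neither of these, nor pseudo-effectivity. It counts divisors of log discrepancy less than two, and controls the count by the ranks of henselian local class groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

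The ground field is an algebraically closed field $\Kk$ of characteristic $p>5$.

In characteristic $0$, termination of log flips in dimension three is due to Kawamata and Shokurov \cite{Sho85,Kaw92,Sho96}, and Chen and Tsakanikas extended it to NQC lc generalized pairs \cite{CT23}. The classical argument relies on the classification of terminal threefold singularities. Over $\Kk$, every lc threefold pair admits some terminating MMP \cite{HX15,Bir16,BW17,Wal18,HNT20}. Arbitrary sequences of flips are known to terminate under extra hypotheses: when the log canonical divisor is effective \cite{Wal18,HNT20} or pseudo-effective \cite{Xu24}, and for dlt pairs over a base of positive dimension \cite{Sti21}.

Yang, Ye and Zhang \cite[Theorem 1.1]{YYZ24} proved termination for pseudo-effective NQC lc generalized pairs of dimension three over $\Kk$. They first establish, for generalized pairs, the global ACC on surfaces, the ACC for lc thresholds on threefolds, Shokurov-type polytopes, and the existence of minimal models by means of weak Zariski decompositions. The purpose of this paper is to give a direct proof that uses none of these results. Pseudo-effectivity plays no role in it.

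\begin{thm}[Termination of flips]\label{thm:main}
Let $(X,B,\Mm)/U$ be an NQC lc generalized pair of dimension $\leq 3$ over $\Kk$. Then there is no infinite sequence of $(K_X+B+\Mm_X)$-flips$/U$.
\end{thm}

We do not know of an earlier proof in this generality, even for $\Mm=\mathbf 0$. The existence of minimal models \cite[Theorem 1.2]{YYZ24} is now a consequence of termination and no longer a step towards it.

\begin{thm}[Existence of log minimal models]\label{thm:models}
Let $(X,B,\Mm)/U$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $X$ is $\Qq$-factorial klt, then one can run a $(K_X+B+\Mm_X)$-MMP$/U$. Every such MMP ends, with a minimal model if $K_X+B+\Mm_X$ is pseudo-effective$/U$ and with a Mori fiber space otherwise.
\item If $K_X+B+\Mm_X$ is pseudo-effective$/U$, then $(X,B,\Mm)/U$ has a log minimal model.
\end{enumerate}
\end{thm}

The key ingredient concerns local class groups. For a closed point $x$ of a normal variety $X$, let $\Oo^h_{X,x}$ be the henselization of $\Oo_{X,x}$, and put
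\[
\sigma(X,x):=\dim_{\Qq}\Cl(\Oo^h_{X,x})_{\Qq},\qquad \sigma(X):=\sum_{x}\sigma(X,x).
\]
A \emph{small crepant contraction} will mean a small projective birational morphism $X\to Z$ of normal threefolds such that $X$ is $\Qq$-factorial and $K_X+\Delta\equiv_Z0$ for some klt pair $(X,\Delta)$.

\begin{thm}\label{thm:sigma}
Let $X$ be a $\Qq$-factorial klt threefold.
\begin{enumerate}
\item $\sigma(X)$ is finite.
\item If a small crepant contraction $X\to Z$ contracts exactly $\ell$ curves, then $\sigma(Z)=\sigma(X)+\ell$.
\item If $X$ is terminal and $x$ is a closed point of a prime divisor $S\subset X$, then at least $\sigma(X,x)$ divisors $E$ with center $x$ have log discrepancy $a(E,X)=2$ and satisfy $\ord_ES\geq1$.
\end{enumerate}
\end{thm}

Here is how it is used. In an infinite sequence of klt flips, the log discrepancies of infinitely many divisors cross a fixed level $\alpha\leq2$. On a terminalization $Y$, the exceptional divisors below this level come, with finitely many exceptions, from the curves on a certain surface $T\subset Y$. So we must bound the net number of curves that $T$ loses along the sequence. We arrange that $T$ is the exceptional locus of a morphism $Y\to X'$. By (1) and (2), applied to $Y$ and to $X'$, the loss is at most $\sum_{y\in T}\sigma(Y,y)$ plus a constant. By (3), the points of $T$ carry enough further divisors below the level $\alpha$ to cancel this sum.

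\begin{rem}[Sources of the method]
Counting divisors of small discrepancy goes back to Shokurov \cite{Sho85}, and our choice of $\alpha$ follows \cite{Sho04}. The treatment of the divisors over curves in the boundary, with its correction by Picard numbers, is that of Alexeev, Hacon and Kawamata \cite{AHK07}, whose count applies to levels $\alpha<2$. The closest work is OpenAI's on fourfold flips in characteristic $0$ \cite{OAI26a,OAI26b}. There the level $2$ is reached by bounding the branches of exceptional divisors on a terminalization, and local small $\Qq$-factorializations produce divisors of log discrepancy $2$, as in (3). The branch bound in \cite{OAI26b} rests on the decomposition theorem and Hodge theory. Here its place is taken by the identity (2) on the two models $Y$ and $X'$, and a single unweighted count suffices. In the complex analytic setting, $\sigma$ and its relation to $\Qq$-factorializations go back to Kawamata \cite{Kaw88}. The extension of local divisors used for (2) appears, for completions, in Koll\'ar's appendix to \cite{CS20}. Special termination and the passage to dlt models are standard, cf.\ \cite{Fuj07,Bir16,FW20,CT23,YYZ24}; we include the proofs. No result of \cite{YYZ24,OAI26a,OAI26b} is used.
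\end{rem}

\section{Preliminaries}

Our terminology is that of \cite{KM98,Kol13}. Varieties are quasi-projective and curves are irreducible. Projective log resolutions exist in dimension $\leq3$ \cite{CP08,CP09}. A birational map is \emph{small} if it is an isomorphism in codimension one. To \emph{truncate} a sequence is to drop finitely many initial terms and renumber.

The negativity lemma \cite[Lemma 3.39]{KM98} is used for $\Rr$-divisors, and also over excellent local rings (see \cite[Section 2]{BMP+23}). Together with the rigidity lemma, it gives the following two facts. Let $Y,Y'$ be normal varieties, projective over $Z$ and birational to each other over $Z$, with $\Rr$-Cartier divisors $L,L'$.
\begin{itemize}
\item[(N1)] Suppose that $Y\bir Y'$ is small and $L'$ is the strict transform of $L$. If $L\equiv_Z0$, or if $L$ and $L'$ are both nef$/Z$, then $L$ and $L'$ have the same pullback to a common resolution.
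\item[(N2)] If $L$ and $L'$ have the same pullback to a common resolution and $L'$ is ample$/Z$, then $Y\bir Y'$ is a morphism.
\end{itemize}

\subsection{Generalized pairs}

\begin{defn}
In a \emph{generalized pair} $(X,B,\Mm)/U$, the variety $X$ is normal and projective over $U$, $B\geq0$ is an $\Rr$-divisor, $\Mm$ is a b-divisor that descends to a nef$/U$ $\Rr$-Cartier divisor on some projective birational model of $X$, and $K_X+B+\Mm_X$ is $\Rr$-Cartier. It is \emph{NQC} if $\Mm=\sum m_j\Mm_j$, a finite sum with $m_j>0$ and each $\Mm_j$ nef$/U$ and b-Cartier. We then fix such an expression.

A \emph{log resolution} $g\colon W\to X$ of $(X,B,\Mm)$ is one of $(X,B)$ to which $\Mm$ and all $\Mm_j$ descend. Writing $K_W+B_W+\Mm_W=g^*(K_X+B+\Mm_X)$, the \emph{log discrepancy} of a prime divisor $E\subset W$ is $a(E,X,B,\Mm)=1-\mult_EB_W$. The terms \emph{lc}, \emph{klt} and \emph{lc center} have their usual meaning. A klt generalized pair is \emph{terminal} if all exceptional divisors have log discrepancy $>1$. An lc generalized pair is \emph{dlt} if there is an open set meeting every lc center, on which $(X,B)$ is log smooth and over which $\Mm$ descends.

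A \emph{log minimal model} of an lc generalized pair $(X,B,\Mm)/U$ is a $\Qq$-factorial dlt generalized pair $(X',B',\Mm)/U$, birational to it over $U$, with three properties: $B'$ is the strict transform of $B$ plus the reduced divisor contracted by $X'\bir X$; the divisor $K_{X'}+B'+\Mm_{X'}$ is nef$/U$; and every divisor contracted by $X\bir X'$ has strictly larger log discrepancy on $X'$.
\end{defn}

A klt generalized pair has only finitely many exceptional divisors of log discrepancy $\leq1$; apply \cite[Proposition 2.36]{KM98} to $(W,B_W)$. If $X$ is $\Qq$-factorial, then $g^*\Mm_X\geq\Mm_W$ by the negativity lemma. Hence decreasing $B$ or scaling down $\Mm$ does not decrease any log discrepancy. In particular, if $(X,B,\Mm)$ is $\Qq$-factorial dlt, then $X$ and $(X,B-\lfloor B\rfloor,\Mm)$ are klt. If it is $\Qq$-factorial terminal, then $X$ is terminal, hence smooth in codimension two \cite[Theorem 2.29]{Kol13}.

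If a threefold $X$ is smooth at the generic point of a curve $C$, let $E_C$ be the divisor obtained by blowing up that point. In the NQC case, the negativity lemma for each $\Mm_j$ gives
\begin{equation}\label{eq:blowup}
a(E_C,X,B,\Mm)=2-\mult_CB-\sum l_jm_j\qquad\text{with }l_j\in\Zz_{\geq0}.
\end{equation}

\subsection{Flips}

\begin{defn}
A \emph{flip}$/U$ of $(X,B,\Mm)/U$ is a diagram $X\xrightarrow{f}Z\xleftarrow{f^+}X^+$ of small birational morphisms of normal varieties projective over $U$, such that $f$ is not an isomorphism and both $-(K_X+B+\Mm_X)$ and $K_{X^+}+B^++\Mm_{X^+}$ are $\Rr$-Cartier and ample$/Z$. Here $B^+$ is the strict transform of $B$. The flip is \emph{elementary} if $X$ and $X^+$ are $\Qq$-factorial and $\rho(X/Z)=1$. The curves contracted by $f$ and by $f^+$ are the \emph{flipping} and the \emph{flipped} curves.
\end{defn}

There are no flips in dimension $\leq2$.

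\begin{lem}\label{lem:flip}
In a threefold flip, $f$ and $f^+$ fail to be isomorphisms over the same non-empty finite set $\Sigma\subset Z$. On a common resolution $u\colon W\to X$, $v\colon W\to X^+$, the divisor
\[
F:=u^*(K_X+B+\Mm_X)-v^*(K_{X^+}+B^++\Mm_{X^+})
\]
is effective, and its support is the preimage of $\Sigma$. Thus log discrepancies do not decrease, and they increase exactly for the divisors lying over $\Sigma$.
\end{lem}

\begin{proof}
Over an open set where one of $f,f^+$ is an isomorphism, both log canonical divisors are pullbacks of one $\Rr$-Cartier divisor. There $F=0$, and the other morphism is an isomorphism by ampleness. As $-F$ is nef and exceptional over $Z$, the negativity lemma shows that $F\geq0$ and that $\Supp F$ contains every fiber that it meets. It meets each fiber over $\Sigma$, since $F$ is negative on any curve that dominates a flipping curve.
\end{proof}

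We write a sequence of flips as $X_n\to Z_n\leftarrow X_{n+1}$, $n\geq0$, and put
\[
a_n(E):=a(E,X_n,B_n,\Mm).
\]
The flipped curves on $X_n$ are those contracted to $Z_{n-1}$.

\subsection{The minimal model program}

The following results on usual klt pairs are all that we take from the MMP in characteristic $p$. See \cite[Theorem 1.1]{Bir16} and \cite[Theorems 1.1, 1.3 and 1.4]{HNT20}, and \cite{Tan18} for surfaces.

\begin{thm}\label{thm:known}
Let $(X,\Delta)$ be a klt pair of dimension $\leq3$, projective over $U$.
\begin{enumerate}
\item If $L$ is a nef$/U$ Cartier divisor and $L-(K_X+\Delta)$ is ample$/U$, then $L$ is semi-ample$/U$.
\item If $X$ is $\Qq$-factorial, then every $(K_X+\Delta)$-negative extremal ray$/U$ has a projective contraction, and the flip exists when the contraction is small. Divisorial contractions and flips preserve $\Qq$-factoriality.
\item If $X$ is $\Qq$-factorial and $X\to U$ is birational, then some $(K_X+\Delta)$-MMP$/U$ ends with a minimal model.
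\end{enumerate}
\end{thm}

\begin{lem}\label{lem:convert}
Let $(X,B,\Mm)/U$ be a klt generalized pair of dimension $\leq3$, with a log resolution $g\colon W\to X$. Assume that $\Mm_W$ is big$/U$, which is automatic if $X\to U$ is birational. Then there is a klt pair $(X,\Delta)$ with $\Delta\sim_{\Rr,U}B+\Mm_X$.
\end{lem}

\begin{proof}
There is $G\geq0$ such that $\Mm_W-\epsilon G$ is ample$/U$ for all small $\epsilon>0$. Fix such an $\epsilon$ with $(W,B_W+2\epsilon G)$ sub-klt. By Bertini's theorem for very ample divisors, there is $0\leq H\sim_{\Rr,U}\Mm_W-\epsilon G$ with $(W,B_W+2H)$ sub-klt. The average $(W,B_W+\epsilon G+H)$ is sub-klt, and its log canonical divisor is $\sim_{\Rr,U}g^*(K_X+B+\Mm_X)$. Take $\Delta=g_*(B_W+\epsilon G+H)$.
\end{proof}

\begin{lem}\label{lem:run}
Let $(X,B,\Mm)/U$ be an lc generalized pair of dimension $\leq3$ with $X$ $\Qq$-factorial klt. Every $(K_X+B+\Mm_X)$-negative extremal ray$/U$ defines a Mori fiber space, a divisorial contraction or an elementary flip. In the last two cases the new generalized pair satisfies the same hypotheses, and it is dlt if $(X,B,\Mm)$ is.
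\end{lem}

\begin{proof}
Let $A$ be ample, and write $\overline A$ for the b-divisor of its pullbacks. For small $\epsilon>0$, the generalized pair $(X,(1-\epsilon)B,(1-\epsilon)\Mm+\epsilon\overline A)$ is klt and still negative on the ray. By Lemma \ref{lem:convert} the ray is negative for a klt pair $(X,\Delta)$, so Theorem \ref{thm:known}(2) applies. Over the base of the contraction, $K_X+B+\Mm_X$ is numerically a positive multiple of $K_X+\Delta$. By (N1) this persists after a flip, so the flip of $(X,\Delta)$ is a flip of $(X,B,\Mm)$. In both birational cases log discrepancies do not decrease, and they increase for divisors centered where the map is not an isomorphism. This gives the last assertion.
\end{proof}

\begin{lem}\label{lem:extract}
Let $(X,B,\Mm)$ be a klt generalized pair of dimension $3$, and $\Ee$ a set of exceptional divisors of log discrepancy $\leq1$, possibly empty. There is a projective birational morphism $Y\to X$, with $Y$ $\Qq$-factorial, whose exceptional divisors are exactly the members of $\Ee$. The crepant pullback $(Y,B_Y,\Mm)$ is a klt generalized pair.
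\end{lem}

\begin{proof}
Take a log resolution $W$ containing $\Ee$. Choose $F\geq0$, with support the union of the exceptional divisors on $W$ outside $\Ee$, such that $B_W+F$ has coefficients in $[0,1)$. By Lemma \ref{lem:convert} and Theorem \ref{thm:known}(3), some MMP$/X$ for $K_W+B_W+F+\Mm_W\equiv_XF$ ends with a minimal model $Y$. It contracts only components of $F$, and it contracts all of them by the negativity lemma.
\end{proof}

\section{Technical preparations}

\subsection{Counting curves}

\begin{defn}
Let $P,P'$ be reduced schemes of finite type over $\Kk$, with a given common open subset $O$ whose complements have dimension $\leq1$. Put
\[
[P:P']:=\#\{\text{curves in }P\setminus O\}-\#\{\text{curves in }P'\setminus O\}.
\]
This number does not change when $O$ is shrunk, and $[P:P'']=[P:P']+[P':P'']$. It is defined for birational maps of surfaces and for small maps of threefolds.
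\end{defn}

\begin{lem}\label{lem:surface}
Fix a normal surface $S$ projective over $U$. Then $[S:S']$ is bounded from above as $S'$ ranges over the normal surfaces projective over $U$ and birational to $S$ over $U$.
\end{lem}

\begin{proof}
Fix a resolution $\widetilde S\to S$. Let $V\to\widetilde S$ be a composition of $t$ point blow-ups such that $V\to S'$ is a morphism. The curves contracted by $V\to S'$ have a negative definite intersection matrix, so $[V:S']\leq\rho(V/U)=\rho(\widetilde S/U)+t$. Since $[V:S]\geq t$, we get $[S:S']\leq\rho(\widetilde S/U)$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Consider an infinite sequence of elementary threefold flips$/U$, and a prime divisor on $X_0$ with strict transforms $S_n\subset X_n$. If $S_n$ contains no flipped curve for $n\gg0$, then $S_n$ is disjoint from all flipping and flipped curves for $n\gg0$.
\end{lem}

\begin{proof}
Let $S_n^\nu$ be the normalization. For $n\gg0$, $[S_n^\nu:S_{n+1}^\nu]$ is the number of curves on $S_n^\nu$ that lie over flipping curves. By Lemma \ref{lem:surface} it is eventually zero. Then $S_n$ and $S_{n+1}$ contain no curve contracted to $Z_n$, so both are nef$/Z_n$. Write $S_n\equiv_{Z_n}\lambda(K_{X_n}+B_n+\Mm_{X_n})$. By (N1) the same relation holds on $X_{n+1}$. Hence $\lambda\leq0$ and $\lambda\geq0$. So $S_n$ and $S_{n+1}$ have degree zero on the contracted curves, and do not meet them.
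\end{proof}

In this situation, after truncating, we may delete $S_n$ from $B_n$. The sequence remains a sequence of flips, and the divisors centered on flipped curves of $X_n$ keep their values of $a_n$.

\subsection{Adjunction}

Let $(X,B,\Mm)/U$ be an NQC dlt generalized pair of dimension $2$ or $3$, and let $S$ be the normalization of a component $\bar S$ of $\lfloor B\rfloor$. On a log resolution $g\colon W\to X$, let $S_W$ be the strict transform of $\bar S$ and put $B_{S_W}:=(B_W-S_W)|_{S_W}$. Let $B_S$ be the pushforward of $B_{S_W}$ to $S$; it does not depend on $W$. The restrictions of the classes $\Mm_{j,W}$ to $S_W$ define $\Mm^S=\sum m_j\Mm_j^S$, and
\[
K_S+B_S+\Mm^S_S\sim_{\Rr}(K_X+B+\Mm_X)|_S.
\]

\begin{lem}\label{lem:adjunction}
$(S,B_S,\Mm^S)/U$ is an NQC dlt generalized pair, and its lc centers map onto lc centers of $(X,B,\Mm)$. If the $m_j$ and the coefficients of $B$ lie in a DCC set $I\subset[0,\infty)$, then the coefficients of $B_S$ lie in a DCC set depending only on $I$.
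\end{lem}

\begin{proof}
The log discrepancies on $S$ are those of the log smooth sub-pair $(S_W,B_{S_W})$. This sub-pair is sub-lc, and its lc centers are strata of $B_W^{=1}$. The first assertion follows once we know that $B_S\geq0$.

Let $P\subset S$ be a prime divisor, and localize $X$ at the generic point of the image of $P$. The two-dimensional pair $(X,\bar S)$ is numerically plt. Indeed, its numerical log discrepancies are at least those of $(X,B,\Mm)$. Over the closed point the latter are positive, unless that point is an lc center, in which case $X$ and $\bar S$ are regular. By the description of plt surface germs \cite[3.35 and 3.36]{Kol13}, $\bar S$ is regular, and there is an integer $r\geq1$ such that $rD$ is Cartier for every Weil divisor $D$ and $(K_X+\bar S)|_S=K_S+(1-\frac1r)P$. Write $B=\bar S+\sum b_iD_i$ with $D_i$ prime. The divisors $rg^*D_i$ and $r(g^*\Mm_{j,X}-\Mm_{j,W})$ are effective and Cartier, and do not contain $S_W$. Therefore
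\[
\mult_PB_S=1-\frac1r+\frac1r\Big(\sum n_ib_i+\sum l_jm_j\Big),\qquad n_i,l_j\in\Zz_{\geq0}.
\]
These numbers are non-negative, and those that are $\leq1$ form a DCC set.
\end{proof}

\subsection{Special termination}

\begin{prop}\label{prop:special}
In an infinite sequence of elementary flips$/U$ of an NQC dlt generalized pair of dimension $3$, the divisor $\lfloor B_n\rfloor$ is disjoint from all flipping and flipped curves for $n\gg0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flip}, each $(X_n,B_n,\Mm)$ is dlt, and the lc centers on $X_{n+1}$ are the transforms of those lc centers on $X_n$ that are not contained in the flipping locus. There are finitely many lc centers. After truncating, none is contained in a flipping locus.

\smallskip
\noindent\textbf{Step 1}. We treat the lc centers of dimension one. The transforms of such a center have a common normalization $\Gamma$. Applying Lemma \ref{lem:adjunction} twice, through a fixed component of $\lfloor B_0\rfloor$ containing the center, we get effective divisors $B_{\Gamma,n}$ on $\Gamma$ with coefficients in a fixed DCC set. Compute them on a common log resolution of $X_n$ and $X_{n+1}$. This gives $B_{\Gamma,n}-B_{\Gamma,n+1}=F|_\Gamma$, with $F$ as in Lemma \ref{lem:flip}. The difference is effective, and it is non-zero whenever the center meets the flipping locus. By the DCC, this happens only finitely often.

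After truncating, every $X_0\bir X_n$ is thus an isomorphism near the union $N_0$ of the lc centers of dimension $\leq1$, and the image of $N_0$ meets no flipped curve.

\smallskip
\noindent\textbf{Step 2}. Fix a component of $\lfloor B_0\rfloor$. Let $S_n$ be the normalization of its transform on $X_n$, and let $a_n^S$ denote log discrepancies for $(S_n,B_{S_n},\Mm^S)$. Restricting $F$ shows that $a_n^S$ is non-decreasing in $n$, and that a curve $\gamma\subset S_n$ over a flipped curve satisfies
\[
a_0^S(\gamma)\leq a^S_{n-1}(\gamma)<a_n^S(\gamma)=1-\mult_\gamma B_{S_n}\leq1.
\]
By Step 1 the center of $\gamma$ on $S_0$ does not map into $N_0$. Away from the preimage of $N_0$, the generalized pair on $S_0$ is klt. So $\gamma$ belongs to a fixed finite set of divisors over $S_0$. Each of these occurs for only finitely many $n$, since its coefficients at those indices decrease strictly and lie in a DCC set. Now apply Lemma \ref{lem:disjoint}.
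\end{proof}

\section{Local class groups}

In this section we prove Theorem \ref{thm:sigma}. A superscript $h$ on a scheme denotes its base change to the henselian local ring under discussion.

\begin{lem}\label{lem:torsion}
Let $f\colon X\to Z$ be a small crepant contraction and $z\in Z$ a closed point. If a Cartier divisor $L$ on $X^h=X\times_Z\Spec\Oo^h_{Z,z}$ has degree zero on every curve over $z$, then $L$ is torsion in $\Pic(X^h)$.
\end{lem}

\begin{proof}
Since $f$ is birational, there is $G\geq0$ with $-G$ ample$/Z$. Adding a small multiple of $G$ to the boundary gives a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample$/Z$. The divisor $L$ is defined over an affine \'etale neighborhood of $z$, which we shrink so that all other fibers of $f$ are points. Over this neighborhood $L$ is numerically trivial, hence semi-ample by Theorem \ref{thm:known}(1). So a multiple of $L$ is a pullback, and becomes trivial over the local ring.
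\end{proof}

\begin{cons}\label{cons}
Let $x$ be a closed point of a $\Qq$-factorial klt threefold $X$, and let $D_1,\dots,D_s$ be Weil divisors on $\Spec\Oo^h_{X,x}$. They are defined on an affine \'etale neighborhood $(X_1,x_1)$ of $x$ in which $x_1$ is the only point over $x$. As $X_1$ is klt, Lemma \ref{lem:extract} with $\Ee=\emptyset$ gives a small crepant contraction $X_2\to X_1$. We have $\Cl(X_2^h)=\Cl(\Oo^h_{X,x})$, and the transforms of the $D_i$ on $X_2^h$ are $\Qq$-Cartier. This has two consequences.
\begin{itemize}
\item[(a)] Each $D_i$ is $\Qq$-Cartier away from the closed point.
\item[(b)] Suppose that the $D_i$ are linearly independent in $\Cl(\Oo^h_{X,x})_\Qq$. By Lemma \ref{lem:torsion}, no non-trivial rational combination of their transforms has degree zero on all curves of $X_2$ over $x_1$. In particular there are at least $s$ such curves.
\end{itemize}
\end{cons}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
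(1) Fix a log resolution $g\colon W\to X$. For a closed point $x$, let $\rho_x$ be the Picard number of $g^{-1}(x)$, and let $e_x$ be the number of exceptional prime divisors on the regular scheme $W^h=W\times_X\Spec\Oo^h_{X,x}$. We claim that
\begin{equation}\label{eq:rank}
\sigma(X,x)+e_x\leq\rho_x.
\end{equation}
Apply Construction \ref{cons} to divisors $D_1,\dots,D_s$ that are independent in $\Cl(\Oo^h_{X,x})_\Qq$. Let $L$ be a rational combination of their strict transforms on $W^h$ and of the exceptional divisors, and suppose that $L$ is numerically trivial on $g^{-1}(x)$. Let $L_2$ be its transform on $X_2^h$. On a common resolution, the difference of the pullbacks of $L$ and $L_2$ is exceptional and numerically trivial over $X_2^h$. So it vanishes, and $L_2$ has degree zero on all curves over $x_1$. By (b), the coefficients of the $D_i$ in $L$ are zero. Thus $L_2=0$, and then $L=0$. This proves \eqref{eq:rank}.

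It remains to see that $\rho_x\leq e_x$ for all but finitely many $x$. The exceptional locus of $g$ is a union of smooth surfaces $E$. If $g(E)$ is a curve, the general fiber of the Stein factorization of $E\to g(E)$ is irreducible. So for all but finitely many $x$, the fiber $g^{-1}(x)$ has dimension $\leq1$, and each of its curves is a connected component of some $E\cap g^{-1}(x)$. These connected components correspond bijectively to those of $E^h$ \cite[18.5.19]{EGA}, which are exceptional prime divisors on $W^h$. Hence $g^{-1}(x)$ contains at most $e_x$ curves, and $\rho_x\leq e_x$.

\smallskip
(2) Let $f\colon X\to Z$ be the contraction. Fix a point $z$ whose fiber consists of curves $C_1,\dots,C_q$, and base change to $\Oo^h_{Z,z}$. As $f$ is small, $\Cl(X^h)=\Cl(\Oo^h_{Z,z})$. The closed points of $X^h$ are those of $f^{-1}(z)$, and they have the same henselian local rings on $X^h$ as on $X$. Being Cartier can be checked on these rings, so we have an exact sequence
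\[
0\longrightarrow\Pic(X^h)_\Qq\longrightarrow\Cl(X^h)_\Qq\longrightarrow\bigoplus_{x\in f^{-1}(z)}\Cl(\Oo^h_{X,x})_\Qq,
\]
in which the sum is finite by (1). We show that the last map is onto and that $\Pic(X^h)_\Qq\cong\Qq^q$. Summing over $z$ then gives (2). Both statements follow from an extension property.
\begin{itemize}
\item[$(*)$] Let $x\in f^{-1}(z)$ be a closed point, and $P$ an effective Weil divisor on $\Spec\Oo^h_{X,x}$ containing no branch of $f^{-1}(z)$. Then $P$ is the pullback of an effective divisor on $X^h$ that meets $f^{-1}(z)$ at most in $x$.
\end{itemize}
To prove $(*)$ we may assume that $P$ is prime. Then $P$ is the henselization of a surface at a point where that surface is quasi-finite over $Z$. Hence $P$ is finite over $\Oo^h_{Z,z}$ \cite[18.5.11]{EGA}, and so $P\to X^h$ is finite. Its only non-empty fiber over a closed point is the reduced point over $x$. By Nakayama's lemma it is a closed immersion. The image is a henselian local scheme, so its pullback to $\Spec\Oo^h_{X,x}$ is $P$ itself. This proves $(*)$.

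By (a), any class in $\Cl(\Oo^h_{X,x})$ has a multiple that is Cartier away from the closed point. By prime avoidance, the corresponding reflexive module has an element that generates it at the generic point of each branch of $f^{-1}(z)$. Applying $(*)$ to the divisor of this element proves surjectivity.

The degree map $\Pic(X^h)_\Qq\to\Qq^q$ is injective by Lemma \ref{lem:torsion}. Let $x$ lie on $C_i$ and on no other $C_j$, and apply $(*)$ to a non-zero principal divisor containing no branch of $C_i$. We get a Cartier divisor of positive degree on $C_i$ and degree zero on the other curves. So the degree map is onto.

\smallskip
(3) Apply Construction \ref{cons} to a basis of $\Cl(\Oo^h_{X,x})_\Qq$. By (b) there are at least $\sigma(X,x)$ curves $C\subset X_2$ over $x_1$. The threefold $X_2$ is terminal, so it is smooth at their generic points. The pullback of the $\Qq$-Cartier divisor $S$ to $X_2$ contains every $C$, and it has integral coefficients because $X_2\to X_1$ is small. Hence the divisors $E_C$ over $X_1$ have center $x_1$, log discrepancy $2$, and order $\geq1$ on the pullback of $S$.

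Each $E_C$ is reached from $X_1$ by blowing up its center finitely many times \cite[Lemma 2.45]{KM98}. All these centers lie over $x_1$, and base change along $X_1\to X$ identifies fibers over $x$ with fibers over $x_1$. By induction, the blow-ups are base changes of blow-ups over $X$. So the $E_C$ are the base changes of distinct divisors over $X$ with center $x$. \'Etale base change preserves log discrepancies and orders of vanishing.
\end{proof}

\begin{cor}\label{cor:curves}
Let $Y,Y^+$ be $\Qq$-factorial threefolds with projective birational morphisms to a normal variety $Z$, such that $Y\bir Y^+$ is small. Assume that $(Y,B_Y,\Mm)/Z$ is klt and $N:=-(K_Y+B_Y+\Mm_Y)$ is nef$/Z$. Then
\[
[Y:Y^+]=\sigma(Y^+)-\sigma(Y).
\]
\end{cor}

\begin{proof}
Lemma \ref{lem:convert}, applied to $(Y,B_Y,\Mm+\overline N)/Z$, gives a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_{\Rr,Z}0$. Let $H$ be the strict transform of an effective very ample divisor on $Y^+$. For small $\epsilon>0$, run a terminating $(K_Y+\Delta+\epsilon H)$-MMP$/Z$. It is an $H$-MMP, and it contracts no divisor because $|H|$ has no fixed component. By (N1) and (N2) its end product has a small morphism to $Y^+$, which is an isomorphism as $Y^+$ is $\Qq$-factorial. Every step is crepant for $K_Y+\Delta$, so both morphisms of each flip are small crepant contractions. Apply Theorem \ref{thm:sigma}(1) and (2) to them and add up.
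\end{proof}

\section{Termination of flips in the klt case}

Suppose that a threefold $Y$ and a prime divisor $S\subset Y$ are smooth at the generic point of a curve $C\subset S$. Choose regular parameters $s,t$ of $\Oo_{Y,C}$ with $S=(s=0)$. For $k\geq1$, let $E_k(C,S)$ be the monomial divisor with $\ord s=k$ and $\ord t=1$. These are the \emph{echoes} of \cite{AHK07}. If $(Y,\Delta,\Mm)$ is a $\Qq$-factorial generalized pair with log discrepancy function $a$, then
\begin{equation}\label{eq:echo}
a(E_k(C,S))\leq1+k\,a(S).
\end{equation}
Call an open set $O\subset Y$ \emph{good} if $\dim(Y\setminus O)\leq1$, both $O$ and $O\cap\Supp\Delta$ are smooth, and $\Mm$ descends over $O$. Good open sets exist. If $C$ meets one and $S$ is a component of $\Delta$, then equality holds in \eqref{eq:echo}.

\begin{lem}[cf.\ {\cite[Section 1]{AHK07}}]\label{lem:echo}
Let $(Y,\Delta,\Mm)$ be a $\Qq$-factorial terminal generalized pair of dimension $3$, and $O$ a good open set. Consider the exceptional divisors $E$ over $Y$ with $a(E)<2$.
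\begin{enumerate}
\item If the center of $E$ meets $O$, then it is a curve $C$ on a component $S$ of $\Delta$, and $E=E_k(C,S)$ for some $k$.
\item Only finitely many such $E$ have center in $Y\setminus O$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The center lies on a component $S$ of $\Delta$, since otherwise $a(E)\geq2$. Let $s,t_1,\dots,t_{c-1}$ be regular parameters at its generic point, with $S=(s=0)$ and $c\geq2$. Then
\[
a(E)=a\big(E,Y,(st_1\cdots t_{c-1}=0)\big)+a(S)\ord_Es+\sum_j\ord_Et_j.
\]
The first term is a non-negative integer. So $a(E)<2$ forces that term to vanish, $c=2$, and $\ord_Et_1=1$. An lc place of a simple normal crossing pair is monomial, which proves (1).

(2) Take a log resolution $g\colon W\to Y$ on which the strict transform $\widetilde\Delta$ has smooth support. Since $(Y,\Delta,\Mm)$ is terminal, $a(E,W,\widetilde\Delta)\leq a(E)<2$. By (1) for $(W,\widetilde\Delta)$, either $E$ is a $g$-exceptional divisor on $W$, or $E=E_k(C,\widetilde S)$ for a component $\widetilde S$ of $\widetilde\Delta$. In the second case $k<1/a(\widetilde S)$, and $C$ is one of the finitely many curves in $\widetilde S\setminus g^{-1}(O)$.
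\end{proof}

\begin{thm}\label{thm:klt}
An NQC klt generalized pair $(X_0,B_0,\Mm)/U$ of dimension $3$ admits no infinite sequence of elementary flips$/U$.
\end{thm}

\begin{proof}
Suppose that there is one.

\smallskip
\noindent\textbf{Step 1}. We show that, for $n\gg0$, $X_n$ is smooth at the generic point of every flipped curve (cf.\ \cite[Section 2]{AHK07}).

Suppose that for infinitely many $n$ there is a flipped curve $C$ in the singular locus of $X_n$. Let $V_n$ be the minimal resolution of the surface $\Spec\Oo_{X_n,C}$, with exceptional curves $E_1,\dots,E_s$. Let $N$ be the sum of $\Mm_{V_n}$ and the strict transform of $B_n$. Then
\[
K_{V_n}+N+\sum_i(1-a_n(E_i))E_i\equiv0.
\]
The divisor $K_{V_n}$, the strict transforms of the components of $B_n$, and the $\Mm_{j,V_n}$ are Cartier and relatively nef. So $a_0(E_i)\leq a_n(E_i)\leq1$ by the negativity lemma, and the $E_i$ lie in a fixed finite set of divisors. Restricting to infinitely many $n$, we may assume that $E_1,\dots,E_s$ do not depend on $n$.

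Let $\deg_j$ be the degree on the curve $E_j\subset V_n$, taken over the field $H^0(E_j,\Oo_{E_j})$. For $\mathbf t\in[0,1]^s$, put
\begin{align*}
\Phi_{n,j}(\mathbf t)&:=\deg_j\Big(K_{V_n}+N+\sum_i(1-t_i)E_i\Big)\\
&\phantom{:}=\deg_j(K_{V_n}+E_j)+\deg_jN+t_j\deg_j(-E_j)+\sum_{i\neq j}(1-t_i)\deg_jE_i.
\end{align*}
Each degree in the second line lies in a fixed DCC set. Indeed, the first is an integer $\geq-2$ by adjunction, the second is a non-negative integral combination of the $m_i$ and the coefficients of $B_0$, and the others are non-negative integers. So we can choose $n<n'$ such that each degree is at least as large for $n'$ as for $n$. With $\mathbf a_n:=(a_n(E_i))_i$, we get
\[
\Phi_{n',j}(\mathbf a_n)\geq\Phi_{n,j}(\mathbf a_n)=0=\Phi_{n',j}(\mathbf a_{n'})\qquad\text{for all }j.
\]
That is, $\sum_i(a_{n'}(E_i)-a_n(E_i))E_i$ is nef on $V_{n'}$. But its coefficients are positive by Lemma \ref{lem:flip}. This contradicts the negativity lemma.

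\smallskip
\noindent\textbf{Step 2}. We choose the level $\alpha$.

Truncate according to Step 1. Every flip has a flipped curve. By \eqref{eq:blowup}, the numbers $a_n(E_C)$, for flipped curves $C\subset X_n$, lie in a finite subset of $(0,2]$. Let $\alpha$ be the least value that occurs for infinitely many $n$, and truncate so that no smaller value occurs. By \eqref{eq:blowup}, a component $S$ of $B_n$ with $1+a_n(S)<\alpha$ contains no flipped curve. By Lemma \ref{lem:disjoint}, we may truncate and delete all such components. The generalized pairs remain klt, and the following now hold.
\begin{itemize}
\item[(i)] $1+a_n(S)\geq\alpha$ for every prime divisor $S$ on $X_n$.
\item[(ii)] For infinitely many $n$, some exceptional divisor $E$ has $a_{n-1}(E)<\alpha=a_n(E)$.
\end{itemize}

\smallskip
\noindent\textbf{Step 3}. We construct terminalizations $Y_n$ and surfaces $T_n\subset Y_n$, and bound $[T_0:T_n]$.

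After truncating, the finite set $\Ee$ of exceptional divisors with $a_n\leq1$ does not depend on $n$. For $S$ in $\Ee$ or on $X_n$, put
\[
k(S):=\#\{k\in\Zz_{>0}\mid1+k\,a_n(S)<\alpha\}.
\]
By (i), this is zero unless $S\in\Ee$. It is finite and non-increasing in $n$, so after truncating it does not depend on $n$. Let $\Tt:=\{S\in\Ee\mid k(S)\geq1\}$. Lemma \ref{lem:extract}, used twice, gives $\Qq$-factorial models
\[
Y_n\longrightarrow X_n'\longrightarrow X_n,
\]
where $X'_n\to X_n$ extracts exactly $\Ee\setminus\Tt$ and $Y_n\to X_n'$ extracts exactly $\Tt$. The crepant pullback $(Y_n,\Delta_n,\Mm)$ is terminal. Write $S_n$ for the surface on $Y_n$ given by $S\in\Tt$, and $T_n:=\bigcup_{S\in\Tt}S_n$.

The maps $Y_n\bir Y_{n+1}$ and $X'_n\bir X'_{n+1}$ are small, and Corollary \ref{cor:curves} applies to both over $Z_n$. Hence
\[
[Y_0:Y_n]=\sigma(Y_n)-\sigma(Y_0),\qquad[X'_0:X'_n]=\sigma(X'_n)-\sigma(X'_0).
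\]
Since $X_n'$ is $\Qq$-factorial, $T_n$ is the whole exceptional locus of $Y_n\to X_n'$. So $Y_n\setminus T_n$ is an open subset of $X_n'$, whose complement contains a finite number $c_n$ of curves. In particular,
\[
\sigma(Y_n)-\sigma(X_n')\leq\tau_n:=\sum_{y\in T_n}\sigma(Y_n,y).
\]
Each curve on $Y_n$ either lies in $T_n$ or meets $Y_n\setminus T_n$. Therefore
\begin{equation}\label{eq:T}
[T_0:T_n]=[Y_0:Y_n]-[X_0':X_n']+c_0-c_n\leq\tau_n+\sigma(X_0')+c_0.
\end{equation}

\smallskip
\noindent\textbf{Step 4}. We exhibit divisors below the level $\alpha$. Let
\[
\Vv_n:=\{E\mid E\text{ is exceptional over }Y_n\text{ and }a_n(E)<\alpha\}.
\]
These sets decrease with $n$. The divisors in (ii) for different $n$ are distinct, and all but finitely many lie outside $\Ee$. So
\begin{equation}\label{eq:unbounded}
\#(\Vv_0\setminus\Vv_n)\longrightarrow\infty.
\end{equation}

Let $C\subset Y_n$ be a curve. Then $Y_n$ is smooth at its generic point, and $\mult_C\Delta_n<1$ by \eqref{eq:blowup}. If $k(S)\geq2$, then $S_n$ has coefficient $>\frac12$ in $\Delta_n$. So $C$ lies on at most one such $S_n$, and that surface is smooth at the generic point of $C$. Let $w(C)$ be the largest $k(S)$ with $C\subset S_n$, and $w(C):=0$ if $C\not\subset T_n$. It follows that
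\begin{equation}\label{eq:w}
w(C)=1+\sum_{k(S)\geq2,\ C\subset S_n}(k(S)-1)\qquad\text{for }C\subset T_n.
\end{equation}
We have the following.
\begin{itemize}
\item[(A)] At least $w(C)$ members of $\Vv_n$ have center $C$. For $w(C)=1$, take $E_C$. For $w(C)=k(S)\geq2$, take $E_k(C,S_n)$ with $1\leq k\leq k(S)$, and use \eqref{eq:echo}.
\item[(B)] At least $\tau_n$ members of $\Vv_n$ are centered at singular points of $Y_n$. Indeed, for $y\in S_n$, Theorem \ref{thm:sigma}(3) gives $\sigma(Y_n,y)$ divisors $E$ with center $y$ and $a_n(E)\leq2-\mult_{S_n}\Delta_n=1+a_n(S)<\alpha$. At smooth points $\sigma$ vanishes.
\item[(C)] The members of $\Vv_n$ whose center meets a good open set $O$ are exactly the $E_k(C,S_n)$ with $S\in\Tt$, $C\cap O\neq\emptyset$ and $1\leq k\leq k(S)$. This is Lemma \ref{lem:echo}(1), with equality in \eqref{eq:echo}. For each curve $C$ meeting $O$ there are $w(C)$ of them.
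\end{itemize}

\smallskip
\noindent\textbf{Step 5}. We count.

Fix a good open set $O_0\subset Y_0$, and let $e$ be the number of members of $\Vv_0$ centered in $Y_0\setminus O_0$. It is finite by Lemma \ref{lem:echo}(2). Given $n$, choose a common open subset $O$ of $Y_0$ and $Y_n$ that is good for both. For $i\in\{0,n\}$, let $v_i$ be the finite number of members of $\Vv_i$ centered in $Y_i\setminus O$, and let $w_i:=\sum_{C\subset Y_i\setminus O}w(C)$.

By (C), the sets $\Vv_0$ and $\Vv_n$ have the same members with center meeting $O$. Hence $\#(\Vv_0\setminus\Vv_n)=v_0-v_n$. By (C) for $O_0$, and by (A) and (B),
\[
v_0\leq w_0+e,\qquad v_n\geq w_n+\tau_n.
\]
By \eqref{eq:w},
\[
w_0-w_n=[T_0:T_n]+\sum_{k(S)\geq2}(k(S)-1)\,[S_0:S_n].
\]
When we combine these relations with \eqref{eq:T}, the term $\tau_n$ cancels:
\[
\#(\Vv_0\setminus\Vv_n)\leq e+\sigma(X_0')+c_0+\sum_{k(S)\geq2}(k(S)-1)\,[S_0:S_n].
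\]
The surfaces in the sum are smooth in codimension one by Step 4, so normalizing them does not change $[S_0:S_n]$. By Lemma \ref{lem:surface}, the right side is bounded from above independently of $n$. This contradicts \eqref{eq:unbounded}.
\end{proof}

\section{Termination of lc flips and existence of log minimal models}

\begin{prop}\label{prop:dlt}
Let $(X,B,\Mm)/U$ be a $\Qq$-factorial NQC dlt generalized pair of dimension $\leq3$. Every sequence of divisorial contractions and elementary flips$/U$ for $K_X+B+\Mm_X$ is finite.
\end{prop}

\begin{proof}
A divisorial contraction lowers the Picard number over $U$, and an elementary flip preserves it. So an infinite sequence eventually consists of threefold flips. By Proposition \ref{prop:special}, after truncating it is a sequence of flips for the klt generalized pairs $(X_n,B_n-\lfloor B_n\rfloor,\Mm)$. This contradicts Theorem \ref{thm:klt}.
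\end{proof}

\begin{cor}\label{cor:dltmodel}
Let $(X,B,\Mm)/U$ be an NQC lc generalized pair of dimension $\leq3$. There is a projective birational morphism $Y\to X$ such that the crepant pullback $(Y,B_Y,\Mm)$ is $\Qq$-factorial dlt and all exceptional divisors have coefficient $1$ in $B_Y$.
\end{cor}

\begin{proof}
On a log resolution $g\colon W\to X$, put $\Theta:=g^{-1}_*B+\Exc(g)$. Then $(W,\Theta,\Mm)$ is dlt, and $K_W+\Theta+\Mm_W=g^*(K_X+B+\Mm_X)+F$ with $F\geq0$ exceptional. Run an MMP$/X$ by Lemma \ref{lem:run}. It ends by Proposition \ref{prop:dlt}, and it contracts $F$ by the negativity lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X_n\to Z_n\leftarrow X_{n+1}$ is an infinite sequence of flips$/U$, and put $D_n:=K_{X_n}+B_n+\Mm_{X_n}$. We construct $\Qq$-factorial dlt generalized pairs $(Y_n,\Theta_n,\Mm)$, with projective birational morphisms $Y_n\to X_n$, such that $L_n:=K_{Y_n}+\Theta_n+\Mm_{Y_n}$ is the pullback of $D_n$. Corollary \ref{cor:dltmodel} gives $Y_0$.

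Given $Y_n$, run an $L_n$-MMP$/Z_n$. By Lemma \ref{lem:run} and Proposition \ref{prop:dlt}, it ends with a $\Qq$-factorial dlt generalized pair $(Y_{n+1},\Theta_{n+1},\Mm)$ such that $L_{n+1}$ is nef$/Z_n$. It has at least one step, because $L_n$ is not nef$/Z_n$. On a common resolution of the four varieties, omitting pullbacks from the notation,
\[
L_{n+1}+G=L_n=D_n=D_{n+1}+F,
\]
where $G\geq0$ is exceptional over $Y_{n+1}$ and $F\geq0$ is exceptional over $X_{n+1}$. The divisor $F-G=L_{n+1}-D_{n+1}$ is nef over $X_{n+1}$ and anti-nef over $Y_{n+1}$. The negativity lemma gives $G\geq F$ and $F\geq G$. So $L_{n+1}$ and $D_{n+1}$ have the same pullback, and $Y_{n+1}\bir X_{n+1}$ is a morphism by (N2). This completes the construction.

Together, the maps $Y_n\bir Y_{n+1}$ form an infinite sequence of divisorial contractions and elementary flips$/U$. This contradicts Proposition \ref{prop:dlt}.
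\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
In (1), the MMP can be run by Lemma \ref{lem:run}. It has finitely many divisorial contractions, so it ends by Theorem \ref{thm:main}. Its steps preserve both pseudo-effectivity over $U$ and its failure, and this determines the outcome. For (2), apply (1) to the model $(Y,B_Y,\Mm)/U$ of Corollary \ref{cor:dltmodel}. The end product is $\Qq$-factorial dlt, its log canonical divisor is nef$/U$, and each contracted divisor has strictly larger log discrepancy on it. Hence it is a log minimal model of $(X,B,\Mm)/U$.
\end{proof}

\end{document}
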